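# Efficient Triple Differences Estimators under Staggered Adoption and Misspecification

Claude

*Autonomous unpublished manuscript*

**Abstract.** The doubly robust GMM estimator of Ortiz-Villavicencio and Sant'Anna (2025) for staggered triple differences (DDD) is optimal among averages over comparison cohorts with constant weights. We determine what is optimal among all regular estimators. We derive the semiparametric efficiency bound in closed form and show that, with two or more treated cohorts, GMM can miss it by an arbitrarily large factor. We then construct an estimator that attains the bound under every pattern of misspecification that GMM tolerates. It needs moments of order slightly above two, but no smoothness in the covariates and no invertibility of conditional covariances. A second version also attains the efficiency bound of the doubly robust model itself, for linear and logit working models, whether or not some of them are wrong. We also find the exact overlap condition for identification.

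**JEL:** C14; C21; C23.

**Keywords:** Triple Differences; Semiparametric Efficiency; Overidentification; Double Robustness; Staggered Adoption.

## 1 Introduction

Triple differences (DDD) designs apply when treatment reaches a unit only if its group adopts a policy and the unit is eligible for it. They tolerate trends specific to groups and to eligibility status (Olden and Møen, 2022). The price is precision, because each comparison accumulates the sampling noise of four cells.

Ortiz-Villavicencio and Sant'Anna (2025), henceforth OVS, study DDD with covariates and staggered adoption. Their Theorem 4.1 identifies group-time effects from any cohort that has not yet adopted. Their Theorem 4.2 proves asymptotic normality of doubly robust estimators when, in each comparison, the propensity model or the outcome model is right. It also shows that a GMM combination is the best average of these estimators with constant weights. OVS leave the efficiency bound, and efficient estimation, as open problems.

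This paper solves both. The differences between the OVS scores for the *first* treated cohort turn out to generate, conditionally on covariates, every overidentifying restriction of the model. Projecting on them gives the efficient influence function. With overlap constant $\epsilon$ and conditional covariance eigenvalues in $[1,\kappa]$, the worst-case efficiency loss of GMM is of exact order $\kappa/\epsilon$ when it has at least two comparison cohorts.

The same observation lets us gain efficiency without giving up robustness. We use the first-cohort contrasts as control variates, so we rely on no working model beyond those of OVS. The resulting estimator attains the bound whichever model in each pair is right.

This still leaves a gap. A researcher who maintains the OVS hypothesis knows that, when one working model fails, its partner holds. That knowledge lowers the bound. For linear and logit working models we compute the lower bound at every law and attain it with a single estimator. In this sense the variance in Theorem 4.2 of OVS is replaced by the smallest one possible.

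**Related literature:** Two-period DDD efficiency bounds appear in OVS and in Akbari, Kiyavash and Ghassami (2025). Hsieh (2026) and Liu (2026) develop stacking and matching estimators. The closest efficiency result is that of Chen, Sant'Anna and Xie (2025) for staggered difference-in-differences; see also Deng and Kang (2026). Our Theorem 4.2 is its DDD counterpart, and uses the projection logic of Chamberlain (1987) and Chen and Santos (2018). Xu, Shojaie and Witten (2026) obtain related bounds when data sources share conditional functionals.

Efficiency of doubly robust estimators when *both* working models hold is classical (Robins and Rotnitzky, 2001). Guo et al. (2020) study combinations of parametric and nonparametric fits. We borrow empirical variance minimization from Rubin and van der Laan (2008) and Cao, Tsiatis and Davidian (2009), growing sets of instruments from Newey (1993), and cross-fitting from Chernozhukov et al. (2018).

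**Organization of the paper:** Section 2 sets up the model, and Section 3 shows where precision is lost. Section 4 states the results and Section 5 concludes. Proofs are in the Appendix.

## 2 Framework

There are $n$ units and a fixed number $T$ of periods. A unit's cohort $S\in\mathcal S\subseteq\{2,\dots,T\}\cup\{\infty\}$ is the date at which its group enables the policy. The variable $Q\in\{0,1\}$ records eligibility, and $X\in\mathbb R^d$ contains pre-treatment covariates. Treatment is absorbing and starts at $G$, which equals $S$ if $Q=1$ and $\infty$ otherwise. With potential outcomes $Y_t(g)$, we observe $Y_t=Y_t(G)$.

Assume $\infty\in\mathcal S$, and put $\mathcal G=\mathcal S\setminus\{\infty\}$ and $g_1=\min\mathcal G$. For a *cell* $c=(s,q)$, let
$$D_c=1\{S=s,Q=q\},\qquad p_c=\mathbb E[D_c\mid X].$$
We take $\pi_g=\mathbb E[D_{g,1}]>0$ for $g\in\mathcal G$. Stack the increments in $\Delta=(Y_r-Y_{r-1})_{r=g_1}^T$. Let $m_c$ and $\Sigma_c$ be their mean and covariance given $(D_c=1,X)$, and put $\delta_s=m_{s,1}-m_{s,0}$.

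The vector $a_{g,t}$ has ones in positions $g,\dots,t$ and zeros elsewhere, so $Z_{g,t}=a_{g,t}'\Delta=Y_t-Y_{g-1}$. We usually suppress the argument $X$.

**Assumption S (Sampling).** The data are i.i.d. copies of $W=(Y_1,\dots,Y_T,S,Q,X)$, and potential outcomes are integrable.

### 2.1 Parameters of interest

For $g\in\mathcal G$, $g\le t\le T$ and $0\le e\le T-g_1$, define
$$\theta_{g,t}=ATT(g,t)=\mathbb E[Y_t(g)-Y_t(\infty)\mid D_{g,1}=1],\qquad ES(e)=\frac{\sum_{g\le T-e}\pi_g\theta_{g,g+e}}{\sum_{g\le T-e}\pi_g}.$$

### 2.2 Identification assumptions

**Assumption SO (Strong overlap).** For some $\epsilon>0$, $p_c\ge\epsilon$ a.s. for every cell.

**Assumption NA (No anticipation).** For $t<g$, $\mathbb E[Y_t(g)-Y_t(\infty)\mid D_{g,1}=1,X]=0$.

**Assumption DDD-CPT (Conditional parallel trends).** For every $r\ge g_1$ there are functions $\alpha_{s,r}$ and $\lambda_r$ with
$$\mathbb E[Y_r(\infty)-Y_{r-1}(\infty)\mid S,Q,X]=\alpha_{S,r}(X)+Q\lambda_r(X).$$

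Under SO this is equivalent to the assumption of OVS. They equate the eligible-minus-ineligible trend at date $r$ between any cohort $g\le r$ and any cohort $s>r$. For $r\ge g_1$, both sets of cohorts are nonempty, so all these trends coincide.

## 3 Implications for empirical work

The GMM estimator leaves three sources of information unused.

The first is other periods. Restrictions at one date help at another when increments are correlated. Consider the staggered simulation design of OVS, with $T=3$ and no covariates. The cell probabilities $(p_{s,0},p_{s,1})$ are $(.20,.15)$, $(.30,.20)$ and $(.05,.10)$ for $s=2,3,\infty$. The increments have variance $2.01$ and covariance $-0.99$. Formula (4.3) below gives these asymptotic variances.

| Parameter | GMM | Efficient | Extra sample needed by GMM |
|---|---|---|---|
| $ATT(2,2)$ | 36.56 | 36.56 | 0% |
| $ATT(2,3)$ | 85.00 | 72.85 | 17% |
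| $ATT(3,3)$ | 77.05 | 58.36 | 32% |

The second source is covariates. One comparison cohort may be informative at some values of $X$, and another cohort elsewhere. Constant weights cannot exploit this.

The third is the doubly robust hypothesis. If a propensity model is wrong, the hypothesis implies that the paired outcome model is right. Its residuals then supply further moment conditions, even in a two-period design.

## 4 The econometrics of efficient DDD estimation

### 4.1 Identification

Let $\mathcal O_{g,t}$ be the set of $x$ at which $p_{g,0}(x)>0$ and $p_{s,0}(x)p_{s,1}(x)>0$ for some $s>t$.

**Theorem 4.1.** *Let Assumptions S, NA and DDD-CPT hold.*

*(a) Suppose $\mathbb P(X\in\mathcal O_{g,t}\mid D_{g,1}=1)=1$. For any weights $w_s(X)$ that, on $\mathcal O_{g,t}$, sum to one over $s>t$ and vanish where $p_{s,0}p_{s,1}=0$,*
$$\theta_{g,t}=\mathbb E\Big[a_{g,t}'\Big(\delta_g-\sum_{s>t}w_s\delta_s\Big)\,\Big|\,D_{g,1}=1\Big].$$

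*(b) Otherwise the identified set for $\theta_{g,t}$ is $\mathbb R$.*

*(c) For integrable laws of $W$ satisfying SO, the assumptions imply the following restriction and no other:*
$$\delta_{s,r}(X)=\delta_{\infty,r}(X)\quad\text{a.s., for }s\in\mathcal G,\ g_1\le r<s.\tag{4.1}$$

Thus no single comparison cohort needs to cover the covariates of the treated units. For inference we maintain SO, as OVS do.

### 4.2 The semiparametric efficiency bound

Let $\mathcal P$ be the set of laws of $W$ satisfying SO, (4.1) and $\mathbb E|\Delta|^2<\infty$. We call a path $P_u$ through $P$ *regular* if it is differentiable in quadratic mean, with score $h$, and:

- the likelihood ratio of $(S,Q,X)$ is $1+O(u)$ uniformly;
- $\mathbb E_u|\Delta|^2$ stays bounded;
- means can be differentiated under the integral sign, that is, $m_{c,u}=m_c+u\,\mathbb E[h(\Delta-m_c)\mid D_c=1,X]+o(u)$ in $L^1(P)$.

Regularity of estimators refers to these paths. Put $\tau_{g,t}=a_{g,t}'(\delta_g-\delta_\infty)$ and
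$$e_s=\frac{D_{s,1}(\Delta-m_{s,1})}{p_{s,1}}-\frac{D_{s,0}(\Delta-m_{s,0})}{p_{s,0}},\qquad \Omega_s=\mathbb E[e_se_s'\mid X]=\frac{\Sigma_{s,1}}{p_{s,1}}+\frac{\Sigma_{s,0}}{p_{s,0}}.$$
When all working models are right, the OVS estimator with comparison cohort $s>t$ has influence function
$$\psi_{g,t,s}=\pi_g^{-1}\big[D_{g,1}(\tau_{g,t}-\theta_{g,t})+p_{g,1}\,a_{g,t}'(e_g-e_s)\big].$$
Write $\psi_{g,t}=\psi_{g,t,\infty}$. Let $U$ be the vector of first-cohort contrasts
$$U_{s,r}=\pi_{g_1}(\psi_{g_1,r,\infty}-\psi_{g_1,r,s})=p_{g_1,1}\,a_{g_1,r}'(e_s-e_\infty),\qquad s\in\mathcal G,\ g_1\le r<s.\tag{4.2}$$
Let $\Lambda$ be the $L^2$ closure of $\{b(X)'U:b\text{ bounded}\}$.

When the $\Omega_s$ are nonsingular, let $J_s$ select the coordinates $r<s$, and define
$$K_s=J_s'(J_s\Omega_sJ_s')^{-1}J_s,\quad \mathcal I=\sum_{s\in\mathcal S}K_s,\quad \ell=\mathcal I^{-1}\sum_{s\in\mathcal S}K_se_s,\quad H_g=I-\Omega_gK_g,$$
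with $K_{g_1}=0$. A superscript $+$ denotes the Moore–Penrose inverse.

**Theorem 4.2.** *At every $P\in\mathcal P$, the efficient influence function of $\theta_{g,t}$ is*
$$\varphi_{g,t}=\psi_{g,t}-\mathbb E[\psi_{g,t}U'\mid X]\,\mathbb E[UU'\mid X]^+\,U.\tag{4.3}$$
*Every regular estimator of $(\theta_{g,t})$ has asymptotic covariance at least $\mathbb E[\varphi\varphi']$. If the $\Omega_s$ are a.s. nonsingular, then*
$$\varphi_{g,t}=\pi_g^{-1}\big[D_{g,1}(\tau_{g,t}-\theta_{g,t})+p_{g,1}\,a_{g,t}'H_g(e_g-\ell)\big],$$
*and the bound $V_{g,t}=\mathbb E[\varphi_{g,t}^2]$ equals*
$$V_{g,t}=\pi_g^{-2}\,\mathbb E\big[p_{g,1}(\tau_{g,t}-\theta_{g,t})^2+p_{g,1}^2\,a_{g,t}'H_g(\Omega_g+\mathcal I^{-1})H_g'a_{g,t}\big].\tag{4.4}$$

Here $\ell$ pools every cohort for as long as it is untreated. The matrix $H_g$ removes the noise in cohort $g$ that its own pre-treatment increments predict.

Let $V^{\rm gmm}_{g,t}$ be the asymptotic variance of the OVS GMM estimator.

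**Corollary 4.1.** *Suppose all working models are right.*

*(a) With one treated cohort, $V^{\rm gmm}_{g,t}=V_{g,t}$.*

*(b) If all eigenvalues of the $\Sigma_c$ lie in $[1,\kappa]$, then $V^{\rm gmm}_{g,t}/V_{g,t}\le\kappa/\epsilon$. If at least two cohorts satisfy $s>t$ and $\epsilon\le1/(2|\mathcal S|)$, some such law has ratio at least $\kappa/(8|\mathcal S|^2\epsilon)$.*

*(c) With two or more treated cohorts, the ratio is unbounded for every $(g,t)$.*

### 4.3 The bound under the doubly robust hypothesis

A *block* is a triple $(g,t,c)$ with $g\le t$, where $c$ is either $(g,0)$ or a cell of a cohort $s>t$. Its nuisance functions are the odds $\omega_{g,c}=p_{g,1}/p_c$ and the regression $\mu_{g,t,c}=a_{g,t}'m_c$. Modeling the odds is equivalent to modeling the pairwise propensity score used by OVS.

Each of these functions has one working model $f_j(X;\gamma)$. Whenever $j$ appears, $c$ denotes its cell. The residual of model $j$ is
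$$\rho_j(\gamma)=\begin{cases}D_{g,1}-D_cf_j(X;\gamma)&\text{for an odds model,}\\ D_c\{Z_{g,t}-f_j(X;\gamma)\}&\text{for a regression model.}\end{cases}$$

**Assumption WM (Moments and working models).**

(i) $\mathbb E|\Delta|^{2+\eta}<\infty$ for some $\eta>0$.

(ii) $\hat\gamma_j=\gamma_j+O_p(n^{-1/2})$ for an interior point $\gamma_j$. If model $j$ is right, $f_j(\cdot\,;\gamma_j)$ is the true function.

(iii) $f_j(X;\gamma_j)\in L^2$. Near $\gamma_j$, the model is a.s. continuously differentiable in $\gamma$, its gradient has a square-integrable envelope, and odds models are uniformly bounded.

**Assumption DR.** In every block, the odds model or the regression model is right.

Assumption DR is the hypothesis of Theorem 4.2 in OVS. Assumption WM has somewhat stronger integrability than theirs: they use second moments of the score and an integrable envelope for its derivative. Neither $\eta$ nor $\epsilon$ needs to be known.

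Write $\rho_j=\rho_j(\gamma_j)$ and $\dot f_j=\partial_\gamma f_j(X;\gamma_j)$. Call a working model *indispensable* if its partner in some block is wrong. Let $\mathcal F$ be the set of indispensable models, all of which are right under DR. Define $\Lambda^*$ as the $L^2$ closure of
$$\Big\{b(X)'U+\sum_{j\in\mathcal F}b_j(X)\rho_j:\ b,b_j\text{ bounded},\ \ \mathbb E[b_jD_c\dot f_j]=0\text{ for all }j\in\mathcal F\Big\}.\tag{4.5}$$
Let $\varphi^*_{g,t}$ be the residual from projecting $\psi_{g,t}$ on $\Lambda^*$, and put $V^*_{g,t}=\mathbb E[(\varphi^*_{g,t})^2]$. Then $V^*_{g,t}\le V_{g,t}$, with equality when all working models are right. Let $\mathcal P_{\rm dr}$ be the set of laws in $\mathcal P$ that satisfy DR.

**Theorem 4.3.** *Let $P\in\mathcal P_{\rm dr}$ satisfy WM.*

*(a) Suppose the conditions of Theorem 4.2 in OVS hold. Suppose also that each correct working model is fitted with influence function $k_j(X)\rho_j$, where $\mathbb E[k_jD_c\dot f_j']=I$. This covers least squares and maximum likelihood. If $\psi^{\rm gmm}_{g,t}$ is the influence function of the GMM estimator, then*
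$$V^{\rm gmm}_{g,t}=V^*_{g,t}+\mathbb E[(\psi^{\rm gmm}_{g,t}-\varphi^*_{g,t})^2].$$

*(b) Suppose the regression models are $\gamma'z_j(X)$ and the odds models are $\exp\{\gamma'z_j(X)\}$, where each $z_j$ is bounded and includes a constant. Then $\varphi^*$ is the efficient influence function in $\mathcal P_{\rm dr}$ at $P$. Every estimator that is regular in $\mathcal P_{\rm dr}$ at $P$ has asymptotic covariance at least $\mathbb E[\varphi^*\varphi^{*\prime}]$.*

So a regular estimator may impose a working model when its partner fails. When both hold, it must allow for local violations of either.

### 4.4 Estimation and inference

Define
$$R_{g,t,c}=D_c\,\omega_{g,c}(Z_{g,t}-\mu_{g,t,c}),\qquad \Gamma_{g,t,c}=D_{g,1}\mu_{g,t,c}+R_{g,t,c}.$$
We use these also for $c=(g,1)$, where the odds equal one. For an array indexed by cells, write $\nabla_sx=x_{s,1}-x_{s,0}-x_{\infty,1}+x_{\infty,0}$. By (4.1),
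$$\nabla_g\Gamma_{g,t}=\pi_g\psi_{g,t}+\theta_{g,t}D_{g,1},\qquad \nabla_s\Gamma_{g_1,r}=U_{s,r}.\tag{4.6}$$
Hats denote the same expressions with estimated nuisance functions. In particular, put
$$\hat U_{s,r}=\nabla_s\hat\Gamma_{g_1,r},\qquad \hat U^R_{s,r}=\nabla_s\hat R_{g_1,r},\qquad \hat\rho_j=\rho_j(\hat\gamma_j).$$
We abbreviate $\omega_{g_1,c}$ to $\omega_c$.

Let $\Pi_n$ be nested finite partitions of $\mathbb R^d$ that generate the Borel sets, with $|\Pi_n|=n^{o(1)}$. For a bin $A\in\Pi_n$, write $1_A=1\{X\in A\}$. Split the sample into three folds of nearly equal size. Let $\mathbb E_1$, $\mathbb E_2$ and $\mathbb E_n$ denote means over the first fold, the second fold and the whole sample.

**Step 1: Repair the working models.** Fit each model on the first fold. Keep model $j$ if
$$\sum_{A\in\Pi_n}|\mathbb E_1[1_A\hat\rho_j]|\le n^{-1/4}.$$
Otherwise replace it by the corresponding histogram:
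$$\hat\omega_{g,c}=\frac{\mathbb E_1[1_AD_{g,1}]}{\mathbb E_1[1_AD_c]},\qquad \hat\mu_{g,t,c}=\frac{\mathbb E_1[1_AD_cZ_{g,t}]}{\mathbb E_1[1_AD_c]}\qquad\text{on }A.$$
If the denominator is below $n^{-1/4}$, use the values one and zero, respectively. For $c=(g,1)$, always use the histogram. Let $\hat{\mathcal F}$ contain the models with a replaced partner, and split it into regression models $\hat{\mathcal F}_{\rm reg}$ and odds models $\hat{\mathcal F}_{\rm ps}$.

**Step 2: Choose the control variates.** On the second fold, measure imbalance and nonlinearity by
$$\hat\iota=n^{-1/4}+\sum_j\sum_{A\in\Pi_n}\big|\mathbb E_2[1_A(D_{g_1,1}-D_c\hat\omega_c)\,\partial_\gamma f_j(X;\hat\gamma_j)]\big|+\sum_j\mathbb E_2\sup_{|\gamma-\hat\gamma_j|\le n^{-1/4}}|\partial_\gamma f_j(X;\gamma)-\partial_\gamma f_j(X;\hat\gamma_j)|.$$
Set $\hat B=\min(\log n,\hat\iota^{-1/2})$. For the target $(g,t)$, let $\hat\tau=\nabla_g\hat\mu_{g,t}$ and $\tilde\theta=\mathbb E_2[D_{g,1}\hat\tau]/\mathbb E_2[D_{g,1}]$. Choose $\hat b$ and the $\hat b_j$ to minimize
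$$\mathbb E_2\Big(\nabla_g\hat R_{g,t}-b'\hat U^R-\sum_{j\in\hat{\mathcal F}_{\rm reg}}b_j\hat\rho_j\Big)^2+\mathbb E_2\Big(D_{g,1}(\hat\tau-\tilde\theta)-\sum_{j\in\hat{\mathcal F}_{\rm ps}}b_j\hat\rho_j\Big)^2.\tag{4.7}$$
The minimum is over coefficients that are constant on bins, have entries bounded by $\hat B$ in absolute value, and satisfy
$$|\mathbb E_2[b_jD_c\,\partial_\gamma f_j(X;\hat\gamma_j)]|\le\hat\iota^{1/2}.$$
This is a convex program.

**Step 3: Average.** On the third fold, compute
$$\hat\Phi_{g,t}=\nabla_g\hat\Gamma_{g,t}-\hat b'\hat U-\sum_{j\in\hat{\mathcal F}}\hat b_j\hat\rho_j.$$
Rotate the folds so that every observation receives a score, and set
$$\hat\theta^{\,*}_{g,t}=\mathbb E_n[\hat\Phi_{g,t}]\big/\mathbb E_n[D_{g,1}].$$
Let $\hat\theta^{\rm np}_{g,t}$ be the same estimator with $\hat{\mathcal F}$ set to the empty set.

#### 4.4.1 Asymptotic theory for group-time effects

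The following is our main result.

**Theorem 4.4.** *Let Assumptions S, SO, NA, DDD-CPT, WM and DR hold. Jointly over $g\le t$:*

*(a)* $\sqrt n(\hat\theta^{\,*}_{g,t}-\theta_{g,t})=n^{-1/2}\sum_i\varphi^*_{g,t}(W_i)+o_p(1)$.

*(b)* $\sqrt n(\hat\theta^{\rm np}_{g,t}-\theta_{g,t})=n^{-1/2}\sum_i\varphi_{g,t}(W_i)+o_p(1)$.

*(c) Part (b) holds without DR and WM(ii)–(iii) for any first-fold estimators of the block nuisance functions, under the following conditions. The bound $\hat B$ is replaced by constants $B_n\to\infty$ with $B_n\le\log n$. The estimated odds are bounded away from zero and infinity. In each block, in $L^2(P)$ norms,*
$$\|\hat\omega-\omega\|+B_n\|\hat\mu-\mu\|=o_p(1),\qquad B_n\|\hat\omega-\omega\|\,\|\hat\mu-\mu\|=o_p(n^{-1/2}).$$

*In each case the sample covariance matrix of $(\hat\Phi_{g,t}-\hat\theta_{g,t}D_{g,1})/\mathbb E_n[D_{g,1}]$ is consistent for the asymptotic covariance.*

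Thus $\hat\theta^{\rm np}$ is efficient in $\mathcal P$ under every misspecification pattern that OVS allow. In the setting of Theorem 4.3(a), $\hat\theta^{\,*}$ has strictly smaller asymptotic variance than GMM unless the two are asymptotically equivalent. In the setting of Theorem 4.3(b), no regular estimator improves on it.

**Remark 4.1.** Anchoring the contrasts at the first cohort matters. For $g>g_1$, the closed form in Theorem 4.2 pairs $\omega_{g,c}$ with regressions for periods before $g$. Assumption DR allows both to be misspecified. Representation (4.6) uses only pairs that DR covers.

#### 4.4.2 Asymptotic theory for event studies

Let $\widehat{ES}(e)$ be the plug-in estimator, with $\pi_g$ estimated by $\mathbb E_n[D_{g,1}]$.

**Corollary 4.2.** *Under the conditions of Theorem 4.4, the version based on $\hat\theta^{\rm np}$ has influence function*
$$\frac{\sum_{g\le T-e}\big[\pi_g\varphi_{g,g+e}+D_{g,1}\{\theta_{g,g+e}-ES(e)\}\big]}{\sum_{g\le T-e}\pi_g}$$
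*and is efficient in $\mathcal P$, jointly over $e$. The version based on $\hat\theta^{\,*}$ has the same expansion with $\varphi^*$ in place of $\varphi$. It is efficient in $\mathcal P_{\rm dr}$ in the setting of Theorem 4.3(b).*

## 5 Concluding remarks

Staggered DDD designs contain more information than averaging over comparison cohorts extracts. All of it can be used without trusting any additional working model.

The results have three limits. The lower bound in $\mathcal P_{\rm dr}$ is proved for linear and logit specifications, although the estimator covers general ones. The limit theory holds at fixed laws and along regular local alternatives, and we do not claim uniformity over $\mathcal P_{\rm dr}$. Finally, the histograms and thresholds were chosen to avoid smoothness assumptions, and we have not studied their finite-sample performance.

## Appendix A: Proofs of main results

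We begin with four lemmas. The expectation $\mathbb E$ and the $L^2$ norm $\|\cdot\|$ integrate over a new observation, with all estimates held fixed. A *step function* is constant on the bins of some $\Pi_n$. We write "w.p.a.1" for "with probability approaching one". Statements about $\Lambda$, $\mathcal P$ and $\hat\theta^{\rm np}$ are obtained by setting $\mathcal F=\varnothing$.

There is an orthogonal decomposition $\Lambda^*=\Lambda_{\rm reg}\oplus\Lambda_{\rm ps}$. The first space is generated by $U$ and the regression residuals, and its elements have mean zero given $(S,Q,X)$. The second is generated by the odds residuals and consists of functions of $(S,Q,X)$.

**Lemma A.1.** *(a) A function $h\in L^2$ is orthogonal to $\Lambda^*$ if and only if, for some constant vectors $v_j$,*
$$\mathbb E[hU\mid X]=0,\qquad \mathbb E[h\rho_j\mid X]=p_c\,v_j'\dot f_j\quad(j\in\mathcal F).\tag{A.1}$$
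*(b) Restricting the coefficients in (4.5) to step functions leaves the closure unchanged.*

*(c) For $j\in\mathcal F$, $\Lambda^*$ contains $b_j\rho_j$ whenever $b_j\rho_j\in L^2$, $b_j\dot f_j\in L^1$ and $\mathbb E[b_jD_c\dot f_j]=0$.*

*Proof.* Put $M_j(b)=\mathbb E[bD_c\dot f_j]$. On bounded functions, the functional $b\mapsto\mathbb E[hb\rho_j]$ vanishes on $\ker M_j$ exactly when it equals $v_j'M_j$ for some $v_j$. This gives (a).

By martingale convergence, a bounded function is a bounded a.s. limit of step functions. The range of $M_j$ on step functions is finite dimensional, hence closed, so it equals the range on bounded functions. Fix a linear right inverse $N_j$ with values in step functions.

Approximate $b_j$ by step functions $b^{(k)}$ for (b), or by truncations for (c). Dominated convergence gives $b^{(k)}\rho_j\to b_j\rho_j$ in $L^2$ and $M_j(b^{(k)})\to0$. Hence $b^{(k)}-N_jM_j(b^{(k)})$ is admissible and yields the same limit. The coefficient on $U$ needs no correction. ∎

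**Lemma A.2.** *Along every regular path, $\theta_{g,t}$ has derivative $\mathbb E[\psi_{g,t}h]$. Within the mean-zero functions, the closed linear span of the scores is $\Lambda^\perp$ for $\mathcal P$. In the setting of Theorem 4.3(b), it is $(\Lambda^*)^\perp$ for $\mathcal P_{\rm dr}$.*

*Proof.* The law of $(S,Q,X)$ has score $h_1=\mathbb E[h\mid S,Q,X]$, and $\delta_s$ has $L^1$ derivative $\mathbb E[he_s\mid X]$. Differentiating $\theta_{g,t}=\mathbb E[D_{g,1}\tau_{g,t}]/\pi_g$ gives the first claim.

*Scores satisfy (A.1).* Differentiating (4.1) gives $\mathbb E[hU\mid X]=0$. A wrong linear or logit model stays wrong for small $u$, because finite-dimensional spaces are closed. So each $j\in\mathcal F$ stays right, and the derivative of its regression or log odds is some $v_j'z_j$. That derivative equals $\mathbb E[h\rho_j\mid X]/p_c$ for a regression and $\mathbb E[h\rho_j\mid X]/p_{g,1}$ for log odds. Since $\dot f_j$ is $z_j$ or $\omega_{g,c}z_j$, respectively, (A.1) follows.

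Conversely, let $h\perp\Lambda^*$ have mean zero. Both $h_1$ and $h_2=h-h_1$ are orthogonal to $\Lambda^*$. We treat them separately.

*Paths for $h_1$.* For the indispensable odds models, (A.1) says
$$h_1(g,1,X)-h_1(c,X)=v_j'z_j(X).$$
This is a solvable linear system with constant coefficients and bounded right side. Its minimum-norm solution is therefore bounded. Replace $h_1$ by that solution where $\max_c|h_1(c,X)|>k$, and recenter. This gives bounded solutions $h_1^{(k)}\to h_1$ in $L^2$.

The path $dP_u\propto\exp(uh_1^{(k)})\,dP$ is regular. It preserves all regressions and keeps every indispensable odds model right. It therefore stays in the model.

*Paths for $h_2$.* Let $\xi$ stack $U$, the indispensable regression residuals and all the $D_c$. Put
$$\Xi_k=\mathbb E[\xi\xi'1\{|\xi|\le k\}\mid X],\qquad \beta_k=\Xi_k^+\,\mathbb E[h_2\xi\,1\{|h_2|>k\}\mid X].$$
Let $\mathcal X_k$ be the set where $|\beta_k|\le1$ and $\Xi_k$ has the same rank as $\Xi=\mathbb E[\xi\xi'\mid X]$. Since $\Xi_k\uparrow\Xi$, the ranks eventually agree and $\beta_k\to0$, almost surely. Thus $1_{\mathcal X_k}\to1$ a.s. Define
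$$h_2^{(k)}=1_{\mathcal X_k}\big(h_21\{|h_2|\le k\}+\beta_k'\xi\,1\{|\xi|\le k\}\big).$$
This function is bounded by $2k$ and dominated by $|h_2|+|\xi|$, so it converges to $h_2$ in $L^2$. The conditional expectation in $\beta_k$ lies in the range of $\Xi$. Hence $\mathbb E[h_2^{(k)}\xi\mid X]=\mathbb E[h_2\xi\mid X]$ on $\mathcal X_k$.

Take $k=\lfloor|u|^{-1/2}\rfloor$ and keep the law of $(S,Q,X)$ fixed. On $\mathcal X_k$, multiply the conditional density of the outcomes by $1+uh_2^{(k)}$. This preserves (4.1) and shifts each indispensable regression by $uv_j'z_j$.

Off $\mathcal X_k$, we need mean shifts $(\sigma_c)$ that preserve (4.1) and satisfy $a_{g,t}'\sigma_c=v_j'z_j$ for the indispensable regressions. The vectors $\mathbb E[h_2\Delta\mid D_c=1,X]$ solve this system, so it has a bounded minimum-norm solution. Using that solution, replace $\Delta$ by $m_c+\sigma_c/u$ with probability $u^2$. The conditional mean becomes $m_c+u\sigma_c$.

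The replacement keeps second moments bounded and contributes at most $2u^2\mathbb P(X\notin\mathcal X_k)=o(u^2)$ to the squared Hellinger distance. Also $uh_2^{(k)}\to0$ uniformly and $h_2^{(k)}\Delta\to h_2\Delta$ in $L^1$. The path is therefore regular, with score $h_2$. It preserves all odds and keeps every indispensable regression right, so it stays in the model. ∎

For the next lemma, define the averaged gradient
$$\check f_j=\int_0^1\partial_\gamma f_j\big(X;\gamma_j+v(\hat\gamma_j-\gamma_j)\big)\,dv,$$
so that $f_j(X;\hat\gamma_j)-f_j(X;\gamma_j)=\check f_j'(\hat\gamma_j-\gamma_j)$.

**Lemma A.3.** *Under SO and WM:*

*(a) The histograms are consistent in $L^{2+\eta}$. Histogram odds lie in $[\epsilon/2,2/\epsilon]$ w.p.a.1.*

*(b) W.p.a.1, exactly the right models are kept, so $\hat{\mathcal F}=\mathcal F$. Kept fits have $L^2$ error $O_p(n^{-1/2})$.*

*(c) $\hat\iota=o_p(1)$. For $k\in\{\dot f_j,\check f_j\}$, uniformly over $\Pi_n$-step functions with $|b|\le1$,*
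$$\mathbb E[bD_ck]=\mathbb E_2[bD_c\,\partial_\gamma f_j(X;\hat\gamma_j)]+O_p(\hat\iota),\qquad \mathbb E[b(D_{g_1,1}-D_c\hat\omega_c)k]=O_p(\hat\iota).\tag{A.2}$$

*Proof.* For a function $\xi$ that does not depend on fold $i$, the variances of $\mathbb E_i[1_A\xi]$ sum to $O(\|\xi\|^2/n)$. Hence
$$\max_A|(\mathbb E_i-\mathbb E)[1_A\xi]|=O_p(\|\xi\|n^{-1/2}),\qquad \sum_A|(\mathbb E_i-\mathbb E)[1_A\xi]|=O_p\big(\|\xi\|\sqrt{|\Pi_n|/n}\big).\tag{A.3}$$

(a) The population histogram $\mu^\Pi=\mathbb E[p_c\mu\mid\Pi_n]/\mathbb E[p_c\mid\Pi_n]$ tends to $\mu$ in $L^{2+\eta}$, by martingale convergence and SO. On bins with denominator at least $n^{-1/4}$, (A.3) gives $|\hat\mu-\mu^\Pi|\le O_p(n^{-1/4})(1+|\mu^\Pi|)$ uniformly. The other bins have total probability $O_p(|\Pi_n|n^{-1/4})=o_p(1)$. The same argument applies to the odds, whose population histograms lie in $[\epsilon,1/\epsilon]$.

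(b) By WM and (A.3), the test statistic equals $\mathbb E\big|\mathbb E[\rho_j\mid\Pi_n]\big|+o_p(n^{-1/4})$. The leading term is zero for a right model. For a wrong model it tends to $\mathbb E\big|\mathbb E[\rho_j\mid X]\big|>0$. The rate follows from the gradient envelope.

(c) The last sum in $\hat\iota$ is $o_p(1)$, by continuity, dominated convergence and Markov's inequality. In the middle sum, replace the gradient by $\dot f_j$ and then $\mathbb E_2$ by $\mathbb E$. Both changes are $o_p(1)$, and the result is at most $\sum_j\|\hat\omega_c-\omega_c\|\,\|\dot f_j\|=o_p(1)$.

Finally, $\mathbb E_2|k-\partial_\gamma f_j(X;\hat\gamma_j)|\le\hat\iota$ w.p.a.1, and $k$ does not depend on the second fold. So (A.2) follows from (A.3) and the definition of $\hat\iota$. ∎

Fix $(g,t)$. Expanding the contrasts, write
$$b'U=\sum_{c,r}b_{c,r}\Gamma_{g_1,r,c}.$$
The sum is over first-cohort blocks, and each $b_{c,r}$ is a signed sum of entries of $b$. Put
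$$\hat d_c=\sum_r\hat b_{c,r}(\mu_{g_1,r,c}-\hat\mu_{g_1,r,c}).$$
The coefficients may diverge while the histograms converge at no known rate. The next lemma shows that (4.7) nevertheless controls their product.

**Lemma A.4.** *Under the conditions of Theorem 4.4, $\|\hat d_c\|=o_p(1)$ for every $c$, and*
$$\Big\|\hat b'\hat U+\sum_{j\in\mathcal F}\hat b_j\hat\rho_j-\pi_g(\psi_{g,t}-\varphi^*_{g,t})\Big\|=o_p(1).$$

*Proof.* Take $\eta\le2$ without loss of generality. Write $\pi_g\psi_{g,t}=y+y_{\rm ps}$, where
$$y=\nabla_gR_{g,t},\qquad y_{\rm ps}=D_{g,1}(\tau_{g,t}-\theta_{g,t}).$$
Let $y^\parallel$ and $y^\parallel_{\rm ps}$ be their projections on $\Lambda_{\rm reg}$ and $\Lambda_{\rm ps}$, respectively. Their sum is $\pi_g(\psi_{g,t}-\varphi^*_{g,t})$. Put $y^\perp=y-y^\parallel$. The two terms of (4.7) are minimized separately, and we begin with the first.

*Step 1: Remove the fast errors.* Let $\bar\omega$ and $\bar\mu$ equal the true function where a model is kept and the histogram otherwise. Bars on $R$, $\Gamma$ and $U^R$ refer to these functions.

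Kept odds are bounded and have $L^2$ error $O_p(n^{-1/2})$. Their error is therefore polynomially small in every finite $L^q$ norm. Hölder's inequality and Lemma A.3 give
$$\log n\,\big(\|\hat R-\bar R\|+\|\hat\Gamma-\bar\Gamma\|+\|\hat\mu-\bar\mu\|+\|\hat\rho_j-\rho_j\|\big)=o_p(1).\tag{A.4}$$
For Theorem 4.4(c), take $\bar\omega=\hat\omega$ and $\bar\mu=\mu$ in every block, and replace $\log n$ by $B_n$.

Define
$$\chi=\sum_cD_c\frac{\bar\omega_c}{\omega_c},\qquad d_c=\sum_r\hat b_{c,r}(\mu_{g_1,r,c}-\bar\mu_{g_1,r,c}),\qquad \mathcal D=\sum_cD_c\bar\omega_cd_c.$$
Then $\hat b'\bar U^R=\chi\,\hat b'U+\mathcal D$. W.p.a.1, $\chi$ is bounded above and away from zero. By dominated convergence, $\|(\chi-1)\xi\|=o_p(1)$ for each fixed $\xi\in L^2$.

*Step 2: Bound the criterion from above.* In the first term of (4.7), replace the response by $y$, $\hat U^R$ by $\bar U^R$, and $\hat\rho_j$ by $\rho_j$. By consistency, (A.4) and Markov's inequality, its square root changes by $o_p(1)$, uniformly over feasible coefficients.

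The vector $\xi=(y,\bar U^R,(\rho_j)_{j\in\mathcal F_{\rm reg}})$ has $L^{2+\eta}$ norm $O_p(1)$. The inequality of von Bahr and Esseen (1965) states that $\mathbb E|\sum_i\zeta_i|^p\le2\sum_i\mathbb E|\zeta_i|^p$ for independent centered variables and $1\le p\le2$. With $p=1+\eta/2$, it yields
$$(\log n)^2\sum_A|(\mathbb E_2-\mathbb E)[1_A\xi\xi']|=O_p\big((\log n)^2|\Pi_n|\,n^{-\eta/(2+\eta)}\big)=o_p(1).$$
So the empirical and population criteria are uniformly close.

Any fixed step coefficients admissible in (4.5) are feasible w.p.a.1, by (A.2) and $\hat B\to_p\infty$. They generate a dense subset of $\Lambda_{\rm reg}$, and $\|\bar U^R-U\|=o_p(1)$. Therefore
$$\Big\|y-\hat b'\bar U^R-\sum_{j\in\mathcal F_{\rm reg}}\hat b_j\rho_j\Big\|\le\|y^\perp\|+o_p(1).\tag{A.5}$$

*Step 3: Expand the criterion.* Put
$$w=y^\parallel-\hat b'U-\sum_{j\in\mathcal F_{\rm reg}}\hat b_j\frac{\omega_c}{\bar\omega_c}\rho_j.$$
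The function inside (A.5) equals $y^\perp+\chi w-\mathcal D+(1-\chi)y^\parallel$. The last term is $o_p(1)$ in norm. The term $\mathcal D$ is a function of $(S,Q,X)$, so it is orthogonal to $y^\perp$ and $\chi w$. Squaring gives
$$\|\chi w\|^2+\|\mathcal D\|^2\le2|\mathbb E[y^\perp w]|+2\|(\chi-1)y^\perp\|\,\|w\|+o_p(1).\tag{A.6}$$

Apply (A.1) to $y^\perp$. It shows that $\mathbb E[y^\perp w]$ is a fixed linear combination of the entries of
$$\mathbb E\Big[\hat b_j\frac{\omega_c}{\bar\omega_c}D_c\dot f_j\Big]=\mathbb E[\hat b_jD_c\dot f_j]+\mathbb E\Big[\frac{\hat b_j}{\bar\omega_c}(D_{g_1,1}-D_c\bar\omega_c)\dot f_j\Big].$$
The first term is $O_p(\hat\iota^{1/2})$, by feasibility and (A.2). The second vanishes if $\bar\omega_c=\omega_c$. Otherwise $\hat b_j/\bar\omega_c$ is a step function, and (A.2) bounds the term by $O_p(\hat B\hat\iota)=o_p(1)$.

Since $\chi$ is bounded below, (A.6) gives $\|w\|=o_p(1)$ and $\|\mathcal D\|=o_p(1)$. The cells are disjoint, and $p_c$ and $\bar\omega_c$ are bounded below, so $\|d_c\|=o_p(1)$. By (A.4), $\|\hat d_c\|=o_p(1)$ as well.

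*Step 4: Conclude.* By (4.1) and (A.4), up to terms that are $o_p(1)$ in $L^2$,
$$\hat b'\hat U+\sum_{j\in\mathcal F_{\rm reg}}\hat b_j\hat\rho_j=\chi(y^\parallel-w)+\mathcal D-D_{g_1,1}\sum_cd_c.$$
The right side converges to $y^\parallel$.

For the second term of (4.7), the response converges to $y_{\rm ps}$ in empirical norm. Steps 2 and 3 apply with $\chi=1$, $\mathcal D=0$ and $w=y^\parallel_{\rm ps}-\sum_{j\in\mathcal F_{\rm ps}}\hat b_j\rho_j$. They give $\sum_{j\in\mathcal F_{\rm ps}}\hat b_j\hat\rho_j\to y^\parallel_{\rm ps}$ in $L^2$, in probability. ∎

**Proof of Theorem 4.1.** By NA and DDD-CPT, $\delta_{s,r}=\lambda_r$ for $g_1\le r<s$ wherever both cells of cohort $s$ are present. Where both cells of cohort $g$ are present, $a_{g,t}'(\delta_g-\lambda)$ is the conditional treatment effect. This proves (a) and the necessity of (4.1).

For (b), at least one of the following sets has positive probability given $D_{g,1}=1$:
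$$C_1=\{p_{g,0}=0\},\qquad C_2=\{p_{s,0}p_{s,1}=0\text{ for all }s>t\}.$$
Fix $z\in\mathbb R$. In the first case, add $z$ to $Y_r(\infty)$, $r\ge t$, for units in cell $(g,1)$ with $X\in C_1$. Assumption DDD-CPT holds after adding $z1_{C_1}$ to $\alpha_{g,t}$.

In the second case, make the same shift for units with $Q=1$, $S\le t$ and $X\in C_2$. Add $z1_{C_2}$ to $\lambda_t$. For $s>t$, subtract $z1_{C_2}1\{p_{s,1}>0\}$ from $\alpha_{s,t}$. Again DDD-CPT holds. Neither change affects NA or the observed data, while $\theta_{g,t}$ moves by a nonzero multiple of $z$.

For the converse in (c), set $Y_r(g)=Y_r$ for finite $g$, and set $Y_r(\infty)=Y_r$ for untreated observations. In cell $(s,1)$ with $r\ge s$, set
$$Y_r(\infty)=Y_{s-1}+a_{s,r}'(m_{s,0}+\delta_\infty).$$
Under (4.1), NA and DDD-CPT hold with $\lambda=\delta_\infty$. ∎

**Proof of Theorem 4.2.** We use two results from van der Vaart (1998, Theorem 25.20 and Lemma 25.23). For a parameter differentiable relative to a cone of scores, the efficient influence function is the projection of a gradient on the closed linear span of the cone. Its covariance is a lower bound for all regular estimators. An asymptotically linear estimator with this influence function is regular and attains the bound.

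By Lemma A.2, the efficient influence function is the residual of $\psi_{g,t}$ after projection on $\Lambda$. The term subtracted in (4.3) is a conditional least-squares fit. It is square integrable, and truncating its coefficient shows that it belongs to $\Lambda$. The residual is conditionally orthogonal to $U$. This proves (4.3).

For the closed form, condition on $X$. The span of $U$ equals the span of the entries of $J_s(e_s-e_\infty)$, $s\in\mathcal G$. It contains the entries of
$$\ell-e_\infty=\mathcal I^{-1}\sum_sK_s(e_s-e_\infty),$$
and hence those of
$$H_g(e_g-\ell)-(e_g-e_\infty)=-H_g(\ell-e_\infty)-\Omega_gK_g(e_g-e_\infty).$$
Distinct $e_s$ are uncorrelated, and $K_s\Omega_sJ_s'=J_s'$. Therefore
$$\operatorname{Cov}(\ell,J_se_s)=\mathcal I^{-1}J_s'=\operatorname{Cov}(\ell,J_se_\infty),\qquad \operatorname{Cov}(H_ge_g,J_ge_g)=0.$$
So $H_g(e_g-\ell)$ is orthogonal to $U$ and is the required residual. Moreover, $H_ge_g$ is uncorrelated with $\ell$, and $\operatorname{Var}(\ell)=\mathcal I^{-1}$. This gives (4.4). ∎

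**Proof of Corollary 4.1.** Part (a) holds because $U$ is empty. Write $a=a_{g,t}$ and $N=|\mathcal S|$.

For the upper bound in (b), we have $\Omega_g\succeq4I$. Also $|H_g'a|\ge|a|$, because $H_g'a-a$ is supported on periods before $g$. The quadratic form in (4.4) is thus at least $4|a|^2$. GMM does at least as well as cohort $\infty$ alone, whose corresponding quadratic form is $a'(\Omega_g+\Omega_\infty)a\le4\kappa|a|^2/\epsilon$.

For the lower bound, let $X$ be uniform on $\{0,1\}$, let the increments be centered Gaussian, and choose distinct $s_0,s_1>t$. At $X=x$, give each cohort $s>t$ other than $s_x$ cell probabilities $\epsilon$ and covariance $\kappa I$. The remaining cells share the remaining probability equally and have covariance $I$. Saturated working models are right, and $p_{g,1}$ is constant.

Since $a'(e_g-e_{s_X})\in\psi_{g,t}+\Lambda$, we have $V_{g,t}\le8N|a|^2$. Every comparison cohort has $\mathbb E[a'\Omega_sa]\ge\kappa|a|^2/\epsilon$. Constant weights summing to one therefore give variance at least $\kappa|a|^2/(N\epsilon)$.

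For (c), it remains to treat the case where $\infty$ is the only comparison cohort. Take $X$ constant, equal cell probabilities, and $\Delta_r=\zeta\xi_r+1\{S=\infty\}\xi_0$, with independent standard normal $\xi$'s. As $\zeta\to0$, $V^{\rm gmm}_{g,t}$ stays bounded away from zero. For a treated cohort $s>g_1$, the function
$$\psi_{g,t}-(t-g+1)(e_{s,g_1}-e_{\infty,g_1})$$
lies in $\psi_{g,t}+\Lambda$ and does not involve $\xi_0$. Hence $V_{g,t}=O(\zeta^2)$. ∎

**Proof of Theorem 4.3.** Part (b) follows from Lemma A.2 and the results of van der Vaart quoted above. They do not require the cone of scores to be convex.

For (a), it suffices to show that $\psi^{\rm gmm}_{g,t}-\psi_{g,t}\in\Lambda^*$. The OVS estimator for comparison cohort $s$ is the treated mean of $Z=Z_{g,t}$ plus a signed sum of three terms of the form
$$\frac{\mathbb E_n[D_{g,1}\hat f^{\rm reg}]}{\mathbb E_n[D_{g,1}]}+\frac{\mathbb E_n[D_c\hat f^{\rm ps}(Z-\hat f^{\rm reg})]}{\mathbb E_n[D_c\hat f^{\rm ps}]}.$$
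Here $\hat f^{\rm reg}$ and $\hat f^{\rm ps}$ are the fitted models of a block, with limits $f^{\rm reg}$ and $f^{\rm ps}$. If both are right, this term has influence function
$$\pi_g^{-1}\big[D_{g,1}\{\mu-\mathbb E[\mu\mid D_{g,1}=1]\}+D_c\omega(Z-\mu)\big].$$
If only model $j$ is right, then $j\in\mathcal F$, and the delta method adds
$$\big(b-\mathbb E[bD_c\dot f_j]'k_j\big)\rho_j,\qquad b=\begin{cases}\{f^{\rm reg}-\mu-\mathbb E[f^{\rm reg}-\mu\mid D_{g,1}=1]\}/\pi_g&\text{if $j$ is the odds model,}\\ f^{\rm ps}/\mathbb E[D_cf^{\rm ps}]-\omega/\pi_g&\text{if $j$ is the regression.}\end{cases}$$
Because $\mathbb E[k_jD_c\dot f_j']=I$, Lemma A.1(c) places this addition in $\Lambda^*$.

Each OVS influence function therefore lies in $\psi_{g,t,s}+\Lambda^*$. This set equals $\psi_{g,t}+\Lambda^*$, since $\psi_{g,t,s}-\psi_{g,t}\in\Lambda$. The GMM weights sum to one, so $\psi^{\rm gmm}_{g,t}$ lies there too. Orthogonality of $\varphi^*_{g,t}$ to $\Lambda^*$ gives the identity. ∎

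**Proof of Theorem 4.4.** Put $\Phi=\pi_g\varphi^*_{g,t}+\theta_{g,t}D_{g,1}$. Consistency of the nuisance estimates, (4.6) and Lemma A.4 give $\|\hat\Phi_{g,t}-\Phi\|=o_p(1)$. We now show that $\mathbb E[\hat\Phi_{g,t}-\Phi]=o_p(n^{-1/2})$. Direct calculation gives
$$\mathbb E[\hat\Gamma_{g,t,c}-\Gamma_{g,t,c}\mid X]=p_c(\hat\omega_{g,c}-\omega_{g,c})(\mu_{g,t,c}-\hat\mu_{g,t,c}).\tag{A.7}$$

*The base score.* For $c=(g,1)$, (A.7) is zero. In every block, one factor has norm $O_p(n^{-1/2})$ by DR and the other has norm $o_p(1)$. So $\nabla_g\hat\Gamma_{g,t}$ has bias $o_p(n^{-1/2})$.

*The contrasts.* By (A.7),
$$\mathbb E[\hat b'\hat U]=\sum_c\mathbb E[p_c(\hat\omega_c-\omega_c)\hat d_c].$$
If the model for $\omega_c$ is right, the summand is $O_p(n^{-1/2})\|\hat d_c\|=o_p(n^{-1/2})$. If it is wrong, all first-cohort regressions in cell $c$ are right and are kept w.p.a.1. Let $j(r)$ index them. By (A.2), the summand equals
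$$\sum_r\mathbb E\big[\hat b_{c,r}(D_{g_1,1}-D_c\hat\omega_c)\check f_{j(r)}\big]'(\hat\gamma_{j(r)}-\gamma_{j(r)})=O_p(\hat B\hat\iota\,n^{-1/2})=o_p(n^{-1/2}).$$

*The indispensable models.* For $j\in\mathcal F$, feasibility and (A.2) give
$$\mathbb E[\hat b_j\hat\rho_j]=-\mathbb E[\hat b_jD_c\check f_j]'(\hat\gamma_j-\gamma_j)=O_p(\hat\iota^{1/2}n^{-1/2})=o_p(n^{-1/2}).$$

In part (c), these last terms are absent, and the bias bound follows directly from (A.7) and the product condition.

Condition on the first two folds. Chebyshev's inequality shows that the third-fold mean of $\hat\Phi_{g,t}-\Phi$ is $o_p(n^{-1/2})$. Summing over the three rotations,
$$\hat\theta^{\,*}_{g,t}-\theta_{g,t}=\frac{\pi_g\,\mathbb E_n[\varphi^*_{g,t}]+o_p(n^{-1/2})}{\mathbb E_n[D_{g,1}]}=\mathbb E_n[\varphi^*_{g,t}]+o_p(n^{-1/2}).$$
Setting $\mathcal F=\varnothing$ gives (b) and (c). By Markov's inequality, $\mathbb E_n[(\hat\Phi_{g,t}-\Phi)^2]=o_p(1)$, which proves consistency of the covariance estimator. ∎

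**Proof of Corollary 4.2.** The expansions follow from the delta method. Each $D_{g,1}-\pi_g$ is orthogonal to $\Lambda$. It also satisfies (A.1) when the logit models contain a constant. The sample shares are therefore efficient in both models, jointly with the group-time estimators. Efficiency is preserved under differentiable transformations. ∎
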